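\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ple}{\Pi_{\le}}
\newcommand{\Plt}{\Pi_{<}}
\newcommand{\Am}{\mathsf{A}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Christoffel-Darboux formula\\[4pt]
for weighted Hurwitz numbers}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
An elementary proof is given of the Christoffel-Darboux formula of Alexandrov, Chapuy, Eynard and Harnad for hypergeometric $\tau$-functions, including the generating function of its coefficients, their explicit values and the finiteness of the sum for polynomial data. The generating function is recognized as that of a single matrix $\Ple V-V\Plt$, where $V$ is triangular and $\Ple$, $\Plt$ are coordinate projections. The entries of this matrix give the coefficients and the finiteness, and conjugating it by a Toeplitz matrix gives the correlator. The only results quoted are the Cauchy identity and the formula for a hook Schur function. The argument also covers general triangular group elements, and extends the finite rank property to rational data.
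\end{abstract}

\tableofcontents

\section{Weighted Hurwitz numbers and the pair correlator}

Simple Hurwitz numbers are generated by a $2D$-Toda $\tau$-function \cite{Pa,Ok}, and their weighted versions \cite{GH} by $\tau$-functions of hypergeometric type \cite{OrSc}. Using free fermions, Alexandrov, Chapuy, Eynard and Harnad \cite{ACEH2} showed that the pair correlator of such a $\tau$-function has a Christoffel-Darboux form, with an explicit numerator that is of finite rank for polynomial data. Their derivation of topological recursion \cite{ACEH1,ACEH3} is built on this result. We prove it here directly from the Schur function series.

\subsection{Hypergeometric $\tau$-functions and adapted bases}

Let $G(z)=1+\sum_{p\ge1}g_pz^p$ be a weight generating function. The $\tau$-function generating the corresponding weighted double Hurwitz numbers is
\begin{equation}\label{tau}
\tau(\bt,\bs):=\sum_\lambda\gamma^{|\lambda|}r_\lambda\,s_\lambda(\bt)s_\lambda(\bs),
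\qquad r_\lambda:=\prod_{(i,j)\in\lambda}G((j-i)\beta),
\end{equation}
where the Schur functions are written in the normalized power sums $t_k=p_k/k$. Unless stated otherwise, all parameters are indeterminates, and scalars are polynomials in $\bs$ over $\mathbb{L}:=\mathbb{Q}[\gamma^{\pm1},g_1,g_2,\dots]((\beta))$. With $[x]:=(x,x^2/2,x^3/3,\dots)$, the pair correlator is
\begin{equation}
K(x,y):=\frac{\tau([x]-[y],\beta^{-1}\bs)}{x-y}.
\end{equation}

We write $D_x:=x\,\partial/\partial x$ and
\begin{equation}
S(x):=\sum_{k\ge1}ks_kx^k,\quad
\Gamma(x):=e^{\beta^{-1}\sum_{k\ge1}s_kx^k}=\sum_{n\ge0}h_nx^n,\quad
\Gamma(x)^{-1}=\sum_{n\ge0}\bar h_nx^n.
\end{equation}
Thus $h_n$ and $(-1)^n\bar h_n$ are the complete and elementary symmetric functions evaluated at $\beta^{-1}\bs$. Both are zero for $n<0$. The adapted bases are
\begin{equation}\label{Psi}
\Psi^+_k(x):=\sum_{m\ge k}u^+_m\,h_{m-k}\,x^m,\qquad
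\Psi^-_k(x):=\sum_{m\ge k}u^-_m\,\bar h_{m-k}\,x^m,\qquad k\in\Zb,
\end{equation}
where
\begin{equation}\label{u}
u^\pm_0=1,\qquad u^\pm_{m+1}=\gamma\,G(\pm m\beta)\,u^\pm_m,\qquad m\in\Zb.
\end{equation}
(In the notation of \cite{ACEH2}, $u^+_m=\gamma\rho_{m-1}$ and $u^-_m=\rho_{-m}^{-1}$.)

\subsection{The Christoffel-Darboux formula}

Following \cite{ACEH2}, set
\begin{equation}\label{Adef}
A(r,t):=\Big(r\,G\big(S(t)-\beta D_t\big)-t\,G\big(S(r)+\beta D_r\big)\Big)\frac1{r-t},
\end{equation}
with $G$ applied to the operators through its Taylor series. The results of \cite{ACEH2} are stated as a sequence of propositions. We take as its main theorem the following, which combines Propositions 4.4 and 4.5 there.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $A(r,t)$ is a power series $\sum_{i,j\ge0}A_{ij}r^it^j$, with $A_{00}=1$ and, for $i,j\ge1$,
\begin{equation}\label{Aij}
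A_{i0}=A_{0j}=0,\qquad A_{ij}=-\sum_{k=-j}^{i}G(k\beta)\,\bar h_{i-k}\,h_{j+k}.
\end{equation}
\item[\rm(ii)] If $s_k=0$ for $k>L$ and $g_p=0$ for $p>M$, then $A_{ij}=0$ for $i+j>LM$.
\item[\rm(iii)] For arbitrary $G$ and $\bs$,
\begin{equation}\label{CD}
K(x,y)=\frac{\sum_{i,j\ge0}A_{ij}\,\Psi^+_i(x)\,\Psi^-_j(y)}{x-y}.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\Psi^\pm_k(x)=O(x^k)$, each monomial in the numerator receives only finitely many contributions.

\begin{remark}\label{conventions}
In the arXiv text of \cite{ACEH2}, the explicit expression for $A_{ij}$ is printed with $i$ and $j$ interchanged relative to its generating function \eqref{Adef}. The order in \eqref{Aij} is the one for which \eqref{CD} holds; see Section \ref{order}. Our normalization of $K$ is that of \cite[Definition 2.2]{ACEH1}. To pass to the other notation of \cite{ACEH2}, use $\Psi^+_k(x)=\gamma w_{1-k}(1/x)$, $\Psi^-_k(x)=w^*_{1-k}(1/x)$ and $xy\,K(x,y)=\tilde K_2(1/y,1/x)$. Proposition 4.4 there is to be read with this factor $\gamma$ and this order of arguments.
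\end{remark}

\subsection{Summary of results}

Theorem \ref{main} is proved in Sections \ref{matrix} and \ref{correlator}. The key step is Proposition \ref{key}. The fractions $r/(r-t)$ and $t/(r-t)$ are the generating series of two coordinate projections, and the two differential operators in \eqref{Adef} are right and left multiplication by one triangular matrix $V$. Hence \eqref{Adef} is the matrix $\Am=\Ple V-V\Plt$ in another notation. Parts (i) and (ii) are read from its entries. Part (iii) holds because the two terms of $\Gamma\Am\Gamma^{-1}$ correspond to the two hooks in a product $h_me_n$.

We know of two earlier proofs. In \cite{ACEH2} the correlator is written as a fermionic expectation value and expanded in the adapted bases by Wick's theorem. That expansion is telescoped using the recursion relations, and the resulting coefficients are matched with \eqref{Adef} by an auxiliary lemma and the rearrangement of a triple series. The closest work is the shorter proof of (iii) in \cite[Appendix A.2]{ACEH3}, which already avoids fermions. It uses a series $T$ satisfying $e^{T(x)-T(x-1)}=\gamma G(\beta x)$ to rewrite the hook expansion of $K$ \cite[Proposition 2.5]{ACEH1} as a dressing operator applied to a singular kernel, and then commutes $x-y$ through this operator. The evaluation \eqref{Aij} remains a separate computation.

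The present proof needs neither $T$, nor the operator representation of $K$, nor that commutation, nor any resummation. It keeps two ideas from those papers: the reduction to hooks and the conjugation formula \eqref{conj}. Writing a Christoffel-Darboux matrix as a commutator with a projection is also a familiar device for biorthogonal polynomials \cite{BEH,BGS}. What we add is the reading of \eqref{Adef} itself as such an expression, which yields all three parts together.

Section \ref{extensions} is not needed for Theorem \ref{main}. It gives the formula for a general triangular group element, the recursion relations and quantum spectral curve, and a finite rank statement for rational $G$ and $S$. Examples follow in Section \ref{examples}. The fermionic representations, the higher correlators and the cut-and-join equations of \cite{ACEH2} are not revisited.

\section{The Christoffel-Darboux matrix}\label{matrix}

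\subsection{Triangular matrices and their generating series}

All matrices $B=(B_{ab})_{a,b\in\Zb}$ below are lower triangular: $B_{ab}=0$ for $a<b$. Each entry of a product is therefore a finite sum. They act on formal Laurent series by $Bx^b=\sum_aB_{ab}x^a$. We denote by $S$, $\Gamma$ and $D$ the matrices of multiplication by $S(x)$, of multiplication by $\Gamma(x)$, and of $D_x$, so that
\[
\Gamma_{ab}=h_{a-b},\qquad(\Gamma^{-1})_{ab}=\bar h_{a-b},\qquad D_{ab}=a\,\delta_{ab}.
\]
The generating series of a matrix is
\[
B(r,t):=\sum_{a,b\in\Zb}B_{ab}\,r^at^{-b}.
\]
Let $\Ple$ and $\Plt$ be the diagonal projections onto the indices $a\le0$ and $a<0$.

\begin{lemma}\label{corner}
For every lower triangular matrix $B$,
\begin{equation}
(\Ple B-B\Plt)(r,t)=B_{00}-\sum_{i,j\ge1}B_{i,-j}\,r^it^j.
\end{equation}
\end{lemma}

\begin{proof}
The $(a,b)$ entry is $(\mathbf 1_{a\le0}-\mathbf 1_{b<0})B_{ab}$. For $a\ge b$, the bracket is $1$ if $a=b=0$, is $-1$ if $a>0>b$, and is zero otherwise.
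\end{proof}

\subsection{Generating function and finiteness}

By the Leibniz rule, $X:=S+\beta D=\Gamma^{-1}(\beta D)\Gamma$. Hence
\begin{equation}\label{conj}
V:=G(X)=\Gamma^{-1}G(\beta D)\,\Gamma,\qquad
V_{ab}=\sum_{k=b}^a\bar h_{a-k}\,G(k\beta)\,h_{k-b},
\end{equation}
the series $G(X)$ converging entrywise in powers of $\beta$.

\begin{proposition}\label{key}
$A(r,t)$ is the generating series of the matrix
\begin{equation}\label{Amat}
\Am:=\Ple V-V\Plt.
\end{equation}
\end{proposition}

\begin{proof}
From the definition of the matrix product,
\[
(BX)(r,t)=\big(S(t)-\beta D_t\big)B(r,t),\qquad
(XB)(r,t)=\big(S(r)+\beta D_r\big)B(r,t).
\]
Expanding in powers of $t/r$, we also have
\[
\Ple(r,t)=\sum_{n\ge0}(t/r)^n=\frac r{r-t},\qquad
\Plt(r,t)=\sum_{n\ge1}(t/r)^n=\frac t{r-t}.
\]
So the two terms of \eqref{Adef} are the generating series of $\Ple G(X)$ and $G(X)\Plt$.
\end{proof}

The choice of expansion is immaterial: by Lemma \ref{corner} with $B=X^p$, each monomial of $G$ contributes a power series in $r$ and $t$.

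\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
Proposition \ref{key} and Lemma \ref{corner}, with $V_{00}=G(0)=1$, give
\begin{equation}\label{AV}
A(r,t)=1-\sum_{i,j\ge1}V_{i,-j}\,r^it^j,
\end{equation}
which by \eqref{conj} is (i). Under the hypotheses of (ii), $X_{ab}=0$ for $a-b>L$, and $V$ is a polynomial of degree at most $M$ in $X$. Hence $V_{ab}=0$ for $a-b>LM$.
\end{proof}

\section{The pair correlator}\label{correlator}

\subsection{Hook Schur functions}

We use two classical facts. The first is the Cauchy identity $\sum_\lambda s_\lambda(\bt)s_\lambda(\bs)=\exp\sum_kkt_ks_k$ \cite[I.4]{Mac}, which gives
\begin{equation}\label{cauchy}
\sum_\lambda s_\lambda([x]-[y])\,s_\lambda(\beta^{-1}\bs)=\frac{\Gamma(x)}{\Gamma(y)}
=\sum_{m,n\ge0}h_m\bar h_n\,x^my^n.
\end{equation}
The second is the hook formula $s_{(m,1^n)}=\sum_{k=0}^n(-1)^kh_{m+k}e_{n-k}$ for $m\ge1$, $n\ge0$ \cite[I.3, Example 9]{Mac}. In terms of the sums
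\[
\sigma_{m,n}:=\sum_{k=0}^nh_{m+k}\,\bar h_{n-k},
\]
it reads
\begin{equation}\label{hook}
\sigma_{m,n}=(-1)^ns_{(m,1^n)}(\beta^{-1}\bs),\qquad m\ge1,\ n\ge0.
\end{equation}
The boundary values are $\sigma_{0,n}=\delta_{n0}$, because $\Gamma\Gamma^{-1}=1$, and the empty sum $\sigma_{m,-1}=0$. Separating the term $k=0$ gives
\begin{equation}\label{split}
h_m\bar h_n=\sigma_{m,n}-\sigma_{m+1,n-1},\qquad m,n\ge0.
\end{equation}

\subsection{Comparison of coefficients}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
We show that, for $m,n\ge0$, the coefficient of $x^my^n$ in the numerator of each side of \eqref{CD} is
\begin{equation}\label{common}
u^+_mu^-_n\Big(G(-n\beta)\,\sigma_{m,n}-G(m\beta)\,\sigma_{m+1,n-1}\Big).
\end{equation}

By \eqref{tau} and \eqref{cauchy}, the coefficient on the left is obtained by expanding $h_m\bar h_n$ in the basis $s_\lambda(\beta^{-1}\bs)$ and multiplying each term by $\gamma^{|\lambda|}r_\lambda$. That expansion is \eqref{split}. The hooks $(m,1^n)$ and $(m+1,1^{n-1})$ have contents $-n,\dots,m-1$ and $1-n,\dots,m$. By \eqref{u} and $G(0)=1$, their multipliers are $u^+_mu^-_nG(-n\beta)$ and $u^+_mu^-_nG(m\beta)$. The only nonzero boundary term is $\sigma_{0,0}=1=s_\emptyset$, whose multiplier is $1$. This gives \eqref{common}.

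By \eqref{Psi} and Proposition \ref{key}, the coefficient on the right is
\[
u^+_mu^-_n\sum_{i,j\ge0}h_{m-i}\,A_{ij}\,\bar h_{n-j}
=u^+_mu^-_n\,(\Gamma\Am\Gamma^{-1})_{m,-n}.
\]
By \eqref{conj} and \eqref{Amat},
\[
\Gamma\Am\Gamma^{-1}=(\Gamma\Ple\Gamma^{-1})\,G(\beta D)-G(\beta D)\,(\Gamma\Plt\Gamma^{-1}).
\]
The $(m,-n)$ entries of the two bracketed matrices are the sums of $h_{m+k}\bar h_{n-k}$ over $k\ge0$ and over $k\ge1$, that is, $\sigma_{m,n}$ and $\sigma_{m+1,n-1}$. Since $G(\beta D)$ is diagonal, we obtain \eqref{common} again.
\end{proof}

\begin{remark}\label{numerical}
The proof that \eqref{CD} holds with the coefficients \eqref{Aij} uses no property of the values $G(k\beta)$ except $G(0)=1$, and never divides by them. It therefore applies to complex values of the parameters whenever $\beta\ne0$ and $G$ is defined on $\beta\Zb$, even if $G$ has zeros there. In that case $V$ is defined as $\Gamma^{-1}G(\beta D)\Gamma$.
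\end{remark}

\section{General group elements, recursions and rational data}\label{extensions}

\subsection{The Christoffel-Darboux formula for general $g$}

Let $g$ be any lower triangular matrix with invertible diagonal entries. Its KP $\tau$-function, normalized by $\tau_g(\mathbf 0)=1$, is $\tau_g(\bt)=\sum_\lambda\pi_\lambda s_\lambda(\bt)$, with Pl\"ucker coordinates
\begin{equation}\label{plucker}
\pi_\lambda=\frac{\det(g_{\lambda_i-i,-j})_{1\le i,j\le N}}{\det(g_{-i,-j})_{1\le i,j\le N}},\qquad N\ge\ell(\lambda).
\end{equation}
The adapted bases and the recursion matrix of \cite{ACEH2} are
\[
w_k(z)=\sum_jg_{-j-1,-k}\,z^j,\qquad
w^*_k(z)=\sum_j(g^{-1})_{k-1,j}\,z^j,\qquad
\tilde Q^+_{kj}=\sum_i(g^{-1})_{-j,i}\,g_{i+1,-k}.
\]
The following is \cite[Proposition 3.13]{ACEH2}, with indices and arguments ordered as in Remark \ref{conventions}.

\begin{proposition}
For $z=1/x$ and $z'=1/y$,
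\begin{equation}
\tau_g([x]-[y])=\tilde Q^+_{01}\,w_1(z)w^*_1(z')-\sum_{i,j\ge0}\tilde Q^+_{j+1,-i}\,w_{-i}(z)\,w^*_{-j}(z').
\end{equation}
\end{proposition}

\begin{proof}
Put $P:=g\Plt g^{-1}$. By triangularity, $P_{ab}=\delta_{ab}$ for $a<0$ and $P_{ab}=0$ for $b\ge0$. Also, $(P_{\lambda_i-i,-j})_{1\le i,j\le N}$ is the matrix in the numerator of \eqref{plucker} times the inverse of that in the denominator, so its determinant is $\pi_\lambda$. For $\lambda=(m,1^n)$ and $N=n+1$, expansion along the last column gives $\pi_\lambda=(-1)^nP_{m-1,-n-1}$. The linear form $s_\lambda(\beta^{-1}\bs)\mapsto\pi_\lambda$ therefore sends $\sigma_{m,n}$ to $P_{m-1,-n-1}$, boundary values included.

Define $g'_{ab}:=g_{a-1,b-1}$ and $B:=g'^{-1}g$, so that $B_{ab}=\tilde Q^+_{-b,1-a}$. By \eqref{cauchy} and \eqref{split}, the coefficient of $x^my^n$ in $\tau_g([x]-[y])$ is
\[
P_{m-1,-n-1}-P_{m,-n}=\big(g'\Ple g'^{-1}-g\Plt g^{-1}\big)_{m,-n}
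=\big(g'(\Ple B-B\Plt)g^{-1}\big)_{m,-n}.
\]
Now apply Lemma \ref{corner}, noting that $\sum_mg'_{mi}x^m=w_{1-i}(z)$ and $\sum_n(g^{-1})_{-j,-n}y^n=w^*_{1-j}(z')$.
\end{proof}

\subsection{Recursion relations and the quantum spectral curve}

The matrices $V$ and $X$ also give the relations of \cite[Propositions 4.1--4.3]{ACEH2}. The argument is essentially the direct one given there, and is included for completeness.

\begin{proposition}
Let $R_+:=\gamma xG(\beta D)$. For all $k\in\Zb$,
\begin{equation}
R_+\Psi^+_k=\Psi^+_{k+1},\qquad
\frac1{\gamma x}\Psi^+_{k+1}=\sum_{a\ge k}V_{ak}\Psi^+_a,\qquad
\big(\beta D-S(R_+)\big)\Psi^+_k=k\beta\,\Psi^+_k.
\end{equation}
The relations for $\Psi^-_k$ are obtained by replacing $\beta$ by $-\beta$. The case $k=0$ of the last equation is the quantum spectral curve.
\end{proposition}

\begin{proof}
With $U:=\mathrm{diag}(u^+_m)$ we have $\Psi^+_k=U\Gamma x^k$, and \eqref{u} says that $Ux=R_+U$. This gives the first relation. The other two follow from it on applying $G(\beta D)U\Gamma=U\Gamma V$ and $\beta DU\Gamma=U\Gamma X$ to $x^k$. The substitution $\beta\mapsto-\beta$ exchanges $\Psi^+_k$ and $\Psi^-_k$.
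\end{proof}

\subsection{Finite rank for rational $G$ and $S$}

For rational data the sum in \eqref{CD} is in general infinite, but \eqref{Amat} shows that its rank remains finite. We take complex parameters, as in Remark \ref{numerical}. The degree of a rational function is the larger of the degrees of its numerator and denominator.

\begin{proposition}\label{rational}
Let $S$ and $G$ be rational of degrees $L$ and $M$, where $G$ has no pole in $\beta\Zb$. Then $(A_{ij})$ has rank at most $LM+1$. Hence $(x-y)K(x,y)$ is a sum of at most $LM+1$ products of a power series in $x$ and a power series in $y$.
\end{proposition}

\begin{proof}
Let $\kappa(B)$ be the rank of $[\Ple,B]$. Ranks are suprema over the diagonal blocks indexed by $[-N,N]$, and these blocks multiply as finite matrices. The Leibniz rule for commutators thus gives $\kappa(BB')\le\kappa(B)+\kappa(B')$ and $\kappa(B^{-1})=\kappa(B)$.

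Up to sign, the only nonzero block of $[\Ple,X]=[\Ple,S]$ is the Hankel matrix $(S_{a+b})_{a\ge1,\,b\ge0}$, where $S_k:=ks_k$. If $\sum_{l=0}^Lq_lx^l$, with $q_0=1$, is the denominator of $S$, then $\sum_lq_lS_{k-l}=0$ for $k>L$. So the first $L$ rows span all the others, and $\kappa(X)\le L$.

Now $G$ is a product of $M$ factors of the form $c+c'z$ or $c+c'(z-d)^{-1}$ with $d\notin\beta\Zb$. Therefore $\kappa(V)\le LM$. Finally, $\Am=[\Ple,V]+V(\Ple-\Plt)$, and $\Ple-\Plt$ has rank one.
\end{proof}

\section{Examples}\label{examples}

By \eqref{AV}, for $i,j\ge1$ the number $-A_{ij}$ is the coefficient of $x^i$ in $G(S+\beta D)\,x^{-j}$. The formulae below are for this range of indices.

\subsection{Simple Hurwitz numbers}

For $G(z)=e^z$, eq.~\eqref{conj} gives $V=\Gamma(x)^{-1}\Gamma(e^\beta x)\,e^{\beta D}$. Hence
\[
A_{ij}=-e^{-j\beta}\,[x^{i+j}]\exp\Big(\sum_{k\ge1}\frac{e^{k\beta}-1}{\beta}\,s_kx^k\Big).
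\]

\subsection{Strongly and weakly monotone Hurwitz numbers}

For $G(z)=1+z$ we have $V=1+\beta D+S$, and $A_{ij}=-(i+j)s_{i+j}$. For $G(z)=1/(1-z)$ and $S(x)=s_1x$, the matrix $V$ is the inverse of the bidiagonal matrix $1-\beta D-s_1x$, and
\[
A_{ij}=-\prod_{k=1}^i\frac{s_1}{1-k\beta}\ \prod_{k=1}^j\frac{s_1}{1+k\beta}.
\]
Together with $A_{00}=1$, this is a matrix of rank two when $s_1\ne0$, so the bound of Proposition \ref{rational} is attained.

\subsection{The order of the indices}\label{order}

Let $s_3$ be the only nonzero $s_k$. Then $s_{(3)}(\beta^{-1}\bs)=-s_{(2,1)}(\beta^{-1}\bs)=s_3/\beta$, and the coefficient of $x^2y$ in $\tau([x]-[y],\beta^{-1}\bs)$ is
\[
-\gamma^3G(\beta)\big(G(2\beta)-G(-\beta)\big)s_3/\beta.
\]
In the numerator of \eqref{CD} this coefficient is $\gamma^3G(\beta)A_{21}$. Formula \eqref{Aij} gives
\[
A_{21}=-\big(G(2\beta)-G(-\beta)\big)s_3/\beta,\qquad
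A_{12}=-\big(G(\beta)-G(-2\beta)\big)s_3/\beta.
\]
The first is the required value, and the second differs from it as soon as $g_2\ne0$.

\end{document}
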